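\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newcommand{\Mbar}{\overline{M}}
\newcommand{\CC}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\T}{\mathsf T}
\newcommand{\one}{\mathbf 1}
\newcommand{\far}{\mathrm{far}}

\newtheorem{thm}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\begin{document}

\title{Pixton's relations are the only periodic relations on $\Mbar_{g,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Pixton's conjecture that the 3-spin relations are all tautological
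  relations on $\Mbar_{g,n}$ has recently been disproved.
  We show that a periodic form of the conjecture is true.
  Attaching a pencil of genus three curves at a marking and integrating
  over the pencil turns relations in genus $g+3$ into relations in
  genus $g$.
  We prove that Pixton's relations form the only nonzero system of
  numerically trivial classes, closed under the tautological operations,
  on which this map is surjective.
  This is deduced from a nilpotence theorem for all other relations,
  which applies in the Chow ring, in cohomology and in the Gorenstein
  quotient.
\end{abstract}

\section{Introduction}

The tautological ring of $\Mbar_{g,n}$ is spanned by the classes
$\xi_{\Gamma*}(\bigotimes_v \alpha_v)$, where $\Gamma$ is a stable
graph, $\xi_\Gamma$ is its gluing map and the $\alpha_v$ are monomials in
$\kappa$- and $\psi$-classes.
The strata algebra $\cS_{g,n}$ is the formal span of these symbols, with
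the convention that a symbol vanishes if the degree at some vertex
exceeds the dimension of the corresponding moduli space.
Products, push-forwards and pull-backs are defined on this level
\cite{GrPa03,Pi12}.
We use complex coefficients throughout.

There is a chain of ideals
\begin{equation*}
  \cP_{g,n} \subseteq \{\text{relations in Chow}\}
  \subseteq \{\text{relations in cohomology}\} \subseteq \cN_{g,n}
\end{equation*}
in $\cS_{g,n}$.
Here $\cP$ consists of Pixton's generalized Faber--Zagier relations, and
$\cN$ consists of the classes which pair to zero with every tautological
class.
Pixton's relations were established in cohomology by
Pandharipande--Pixton--Zvonkine \cite{PPZ15} and in the Chow ring by
Janda \cite{Ja17}.

Pixton \cite{Pi12} conjectured that the first inclusion is an equality,
and the Gorenstein conjecture predicted the same for the other two.
Neither expectation has survived.
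The last inclusion is strict by \cite{PeTo14}.
A cohomological relation on $\Mbar_{2,14}$ outside $\cP$ is constructed
in \cite{CKPPPS26}, and a counterexample in the Chow ring is announced in
\cite{Op26}.
On the other hand, the constructions which work uniformly in the genus
keep returning Pixton's relations, see for instance \cite{Ja18,GeJa26}.
One would therefore like to know which property distinguishes $\cP$
among all relations.
In this paper we give such a property.

\begin{defi}
  \label{def:system}
  A \emph{system of relations} is a collection $J$ of graded,
  $S_n$-invariant ideals $J_{g,n} \subseteq \cN_{g,n}$ which is stable
  under push-forward and pull-back along forgetful and gluing maps.
  For a gluing map whose source has two factors, stability means
  \begin{equation*}
    \xi_*(J \otimes \cS + \cS \otimes J) \subseteq J, \qquad
    \xi^* J \subseteq J \otimes \cS + \cS \otimes J.
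  \end{equation*}
\end{defi}

Examples are $\cP$ (see Section~\ref{sec:spin}), the relations in
cohomology (by the K\"unneth formula) and $\cN$ (by the projection
formula).

Take a fixed rational curve with six special points and glue four of them
to the markings of a curve varying in $\Mbar_{0,4}$.
This is a pencil of two-pointed stable curves of genus three.
For $n \ge 1$, attaching it at the last marking gives a map
\begin{equation*}
  \Mbar_{g,n} \times \Mbar_{0,4} \to \Mbar_{g+3,n}.
\end{equation*}
Pulling back and integrating over $\Mbar_{0,4}$ defines an operator
\begin{equation*}
  \T\colon \cS^{d+1}_{g+3,n} \to \cS^d_{g,n}.
\end{equation*}
It preserves every system of relations, and also the relations in Chow.
We call a system $J$ \emph{periodic} if $\T(J_{g+3,n}) = J_{g,n}$ for all
stable $(g,n)$ with $n \ge 1$.
So every member of a periodic system comes from members of arbitrarily
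large genus.

\begin{thm}
  \label{thm:main}
  There are exactly two periodic systems of relations: the zero system
  and the system $\cP$ of Pixton's relations.
\end{thm}

This is a definition of $\cP$ in which the hypergeometric series of Faber
and Zagier do not appear.
Its only numerical input is the intersection pairing.

The theorem follows from a statement about arbitrary systems.
The operator $\T$ only modifies the curve at the last marking, so we have
to set aside relations which are located elsewhere.
Let $J^\far_{g,n}$ be the span of the classes
$\xi_{\Gamma*}(\bigotimes_v \alpha_v)$, $\alpha_v \in \cS_{g(v),n(v)}$,
for which there is a vertex $v$ such that
\begin{itemize}
\item $v$ does not carry the marking $n$ and $\alpha_v \in J$, or
\item $v$ carries the marking $n$ and $\alpha_v \in \psi_n J$.
\end{itemize}
The degree $d$ part of $J^\far$ is built from relations of degree less
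than $d$.

\begin{thm}
  \label{thm:nil}
  Let $J$ be a system of relations, and fix $g$, $d$ and $n \ge 1$.
  For all sufficiently large $m$,
  \begin{equation*}
    \T^m\bigl(J^{d+m}_{g+3m,n}\bigr) \subseteq \cP_{g,n} + J^\far_{g,n}.
  \end{equation*}
  If the system $J$ does not contain the system $\cP$, the summand
  $\cP_{g,n}$ can be omitted.
\end{thm}

Since $\cP$ is periodic, the case $J = \cN$ has the following
consequence.

\begin{corollary}
  Let $I$ denote the relations in Chow, the relations in cohomology or
  $\cN$.
  For large $m$, the spaces $\T^m(I^{d+m}_{g+3m,n})$ and $\cP^d_{g,n}$
  agree modulo $\cN^\far_{g,n}$.
  In particular, they agree modulo boundary classes and $\psi_n$.
\end{corollary}

Our results do not determine the tautological ring in any fixed genus.
In particular, we do not settle the conjecture of \cite{PaPi13} that the
Faber--Zagier relations are complete on $M_g$; see \cite{Pi26} for recent
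progress on it.

The closest earlier result is Janda's theorem \cite{Ja18} that
cancellation of poles in a generically semisimple cohomological field
theory (CohFT) gives no relations beyond Pixton's.
We borrow from that work the idea of comparing a theory near its
discriminant with the 3-spin theory.
The relations considered here, however, are not assumed to come from a
Frobenius manifold.
Instead we attach to $J$ a universal CohFT whose correlators are the
linear forms vanishing on $J$.
Its base ring need not be normal or Noetherian, and the comparison has to
be carried out over this ring, uniformly in the rank.
This is possible where the correlator of our pencil is invertible.
The genus and the dimension of the pencil are those of the secondary
stabilization map of Galatius--Kupers--Randal-Williams \cite{GKRW19},
but we use no homological stability theorem beyond what enters
\cite{Te12}.

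\subsection*{Plan of the paper}

Section~\ref{sec:cohft} sets up Givental's graph sums in the strata
algebra and shows that $\cP$ is periodic.
In Section~\ref{sec:ranktwo} we identify degenerating theories of rank
two with the 3-spin theory over an arbitrary complete base.
In Section~\ref{sec:universal} we construct the universal theory of a
system $J$, split off a summand of rank two and prove both theorems.

\section{Cohomological field theories}
\label{sec:cohft}

\subsection{Definitions}

Let $V$ be a free module of rank $N$ over a $\CC$-algebra $k$, with a
perfect symmetric form $\eta$, which we use to identify $V$ with its
dual.
For a series $X(z)$ of linear maps between such modules put
$X^\dagger(z) = X(-z)^*$, where $*$ denotes the adjoint.
We call $X$ \emph{symplectic} if $X^\dagger = X^{-1}$.

Let $L(z)\colon V \to k^N$ be symplectic for the standard form on $k^N$,
with rows $\ell_1(z), \dotsc, \ell_N(z)$.
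Let $q \in V[\![z]\!]$ be such that the series
$q_j(z) = \ell_j(z)(q(z))$ are invertible.

\begin{defi}
  The class
  $\Omega[L,q]_{g,n}(v_1, \dotsc, v_n) \in \cS_{g,n} \otimes k$ is the
  sum, over stable graphs $\Gamma$ and colorings of their vertices by
  $1, \dotsc, N$, of $|\Aut\Gamma|^{-1}\xi_{\Gamma*}$ applied to the
  product of the following factors:
  \begin{itemize}
  \item $q_j(0)^{-(2g(v)-2+n(v))}
    \exp\bigl(-\sum_{i \ge 1} [\log q_j]_{z^i}\, \kappa_i\bigr)$ for a
    vertex $v$ of color $j$,
  \item $\ell_j(\psi_i)(v_i)$ for a marking $i$ at a vertex of color $j$,
  \item $\bigl(\delta_{ij} - \eta(\ell_i(\psi'), \ell_j(\psi''))\bigr)
    /(\psi' + \psi'')$ for an edge joining the colors $i$ and $j$.
  \end{itemize}
\end{defi}

This is Givental's formula.
It is unchanged if a row is multiplied by a square root of $1$.
Its degree zero part makes $V$ a Frobenius algebra with unit $q(0)$ and
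characters $\chi_j = \ell_j(0)/q_j(0)$.
Viewing $\chi_j$ as a vector and putting $\sigma_j = q_j(0)^{-2}$, we have
\begin{equation*}
  v\chi_j = \chi_j(v)\chi_j, \qquad
  \eta(\chi_i, \chi_j) = \delta_{ij}\sigma_j,
\end{equation*}
and the idempotents are the $\chi_j/\sigma_j$.

The following properties are standard, see \cite[Section~2]{PPZ15}.
Their proofs use only the rules of the strata algebra.

\begin{description}
\item[Gluing] $\Omega[L,q]$ satisfies the gluing axioms of a CohFT.
\item[Unit] If $q = \one$ is independent of $z$, then $\Omega[L,\one]$
  satisfies the unit axiom.
\item[$R$-matrices] Let $G(z)\colon V' \to V$ be symplectic.
  For a theory $\Theta$ on $V$, let $G^\star\Theta$ be the graph sum with
  $\Theta$ at the vertices, $G(\psi_i)v_i$ at the markings and
  $(1 - G(\psi')G(\psi'')^*)/(\psi' + \psi'')$ at the edges.
  Then
  \begin{equation}
    \label{eq:R}
    \Omega[LG, G^{-1}q] = G^\star\Omega[L,q].
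  \end{equation}
\item[Translations] With $w(z) = z(q(z) - q'(z))$,
  \begin{equation}
    \label{eq:transl}
    \Omega[L,q']_{g,n}(v) = \sum_{k \ge 0} \frac 1{k!}\,
    \pi_*\Omega[L,q]_{g,n+k}
    \bigl(v, w(\psi_{n+1}), \dotsc, w(\psi_{n+k})\bigr).
  \end{equation}
  The sum is finite if $q(0) = q'(0)$.
  In general, by the dilaton equation, this is an identity of power
  series in $q(0) - q'(0)$.
\end{description}

We will also use the following formula of Kato \cite{Ka66}.
If $\Pi(z)$ is an idempotent with $\Pi^\dagger = \Pi$, put
\begin{equation}
  \label{eq:kato}
  X = \Pi(0)\Pi + (1 - \Pi(0))(1 - \Pi), \qquad
  G = X(X^\dagger X)^{-1/2}.
\end{equation}
Then $G$ is symplectic, $G(0) = 1$ and $G\Pi = \Pi(0)G$, because
$X\Pi = \Pi(0)X$ and $X^\dagger X$ commutes with $\Pi$.

\subsection{Reconstruction}

Let $k = \CC$ and $\Omega = \Omega[L,\one]$.
By \emph{integrals} of $\Omega$ we mean its integrals against
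tautological classes, and we write
$\langle a,b,c,d \rangle = \int \Omega_{0,4}(a,b,c,d)$.
For a formal point $t$ of $V$, consider the shifted CohFT
\begin{equation*}
  \Omega^t_{g,n}(v) = \sum_{k \ge 0} \frac 1{k!}\,
  \pi_*\Omega_{g,n+k}(v, t, \dotsc, t)
\end{equation*}
in cohomology, and let $M_v(t)$ be multiplication by $v$ in its quantum
product.
By the Givental--Teleman theory \cite{Gi01,Te12}, $\Omega^t$ is the image
of $\Omega[L(t), \one]$ for a deformation $L(t)$ of $L$ whose rows
satisfy
\begin{equation}
  \label{eq:QDE}
  z\,\partial_v \ell_j = \chi_j(v)\,\ell_j - \ell_j M_v.
\end{equation}

The class $\lambda_g\lambda_{g-1}$ vanishes on the boundary of
$\Mbar_{g,1}$, so only the trivial graph contributes to integrals against
it.
Since $\kappa_i - \psi^i$ is the pull-back of $\kappa_i$ from $\Mbar_g$,
Faber's non-vanishing theorem \cite{Fa97} gives
\begin{equation}
  \label{eq:faber}
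  \int_{\Mbar_{g,1}} \lambda_g\lambda_{g-1}\psi\,
  (\psi^{g-2} - \kappa_{g-2}) \neq 0 \qquad (g \ge 3).
\end{equation}

A \emph{universal expression} in some tensors is a linear combination of
contractions, by means of $\eta$, of tensor products of them, where the
formula does not depend on the theory or on its rank.

\begin{lemma}
  \label{lem:univ}
  Let $\Sigma$ be a set of colors,
  $e = \sum_{j \in \Sigma} \chi_j/\sigma_j$, and
  $\Pi = L^{-1}E_\Sigma L$, where $E_\Sigma$ is the coordinate
  projection.
  \begin{enumerate}
  \item The coefficients of $\Pi(z)$ are universal expressions in $e$ and
    the integrals of $\Omega$.
  \item The coefficients of $K_j(z) = \ell_j(z)/q_j(0)$ are universal
    expressions in $\one$, $\chi_j$, $\sigma_j^{-1}$ and the integrals of
    $\Omega$.
  \end{enumerate}
  The same holds for the Taylor coefficients in $t$ of their
  deformations.
\end{lemma}
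\begin{proof}
  The idempotent $e$ deforms uniquely to an idempotent $e(t)$.
  Its Taylor coefficients are found recursively by inverting $2e - \one$,
  which is its own inverse.
  Write $\Pi = \sum_i \Pi_i(t) z^i$, so that $\Pi_0 = M_{e(t)}$.
  Equation~\eqref{eq:QDE} gives $z\partial_v\Pi = [M_v, \Pi]$, and hence
  \begin{equation*}
    [\Pi_0, \Pi_{i+1}] = \partial_{e(t)}\Pi_i.
  \end{equation*}
  This expresses the blocks of $\Pi_{i+1}$ which are off-diagonal with
  respect to $\Pi_0$ by lower terms.
  The equation $\Pi^2 = \Pi$ does the same for the diagonal blocks.

  For (2), take $\Sigma = \{j\}$ and put $I(z) = K_j(z)(\one)$.
  Since $\Pi(z)v = \ell_j(z)(v)\,\ell_j(-z)$,
  \begin{equation*}
    K_j(z)(v) = I(z)\, \frac{\chi_j(\Pi(z)v)}{\chi_j(\Pi(z)\one)}.
  \end{equation*}
  The denominator has constant term $1$, so it remains to find $I$.
  As $\ell_i\Pi = \delta_{ij}\ell_j$,
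  \begin{multline*}
    \int \lambda_g\lambda_{g-1}\psi\,\Omega_{g,1}(\Pi(\psi)\one) \\
    = \sigma_j^{g-1} \int_{\Mbar_{g,1}} \lambda_g\lambda_{g-1}\psi\,
    \exp\Bigl(\sum_{i \ge 1} [\log I]_{z^i}(\psi^i - \kappa_i)\Bigr).
  \end{multline*}
  By \eqref{eq:faber}, this determines $[\log I]_{z^{g-2}}$ from the
  previous coefficients.
  The same formulas hold for $\Omega^t$.
\end{proof}

Modulo a power of $z$, the pairs $(L,\one)$ form a smooth variety, and by
the lemma the Taylor coefficients of $L(t)$ are regular functions on it.
So the above description of $\Omega^t$, including \eqref{eq:QDE}, is valid
over every $\CC$-algebra.

\subsection{The 3-spin theory}
\label{sec:spin}

Let $U$ have basis $e_0, e_1$ with $\eta(e_a,e_b) = \delta_{a+b,1}$, unit
$e_0$ and $e_1^2 = \phi e_0$.
We write $\phi = y^2$ and denote multiplication by $e_1$ by $Y$.
In terms of the series
\begin{equation*}
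  A(z) = \sum_{i \ge 0} \frac{(6i)!}{(3i)!(2i)!}
  \Bigl(\frac{-z}{1728}\Bigr)^i, \qquad
  B(z) = \sum_{i \ge 0} \frac{1+6i}{1-6i}\frac{(6i)!}{(3i)!(2i)!}
  \Bigl(\frac{-z}{1728}\Bigr)^i,
\end{equation*}
let $\Lambda$ be the matrix with rows $\Lambda_\pm$ given by
\begin{equation*}
  \Lambda_\pm(e_0) = \frac{A(\pm z/y^3)}{\sqrt{\pm 2y}}, \qquad
  \Lambda_\pm(e_1) = \frac{\pm y\,B(\pm z/y^3)}{\sqrt{\pm 2y}}.
\end{equation*}
By \cite{PPZ15}, $\Lambda$ is symplectic and $\Omega[\Lambda,e_0]$
represents the shifted Witten 3-spin class.
Its only nonzero four-point integral of basis vectors is the constant
$\langle e_1,e_1,e_1,e_1 \rangle$, and \eqref{eq:QDE} reads
\begin{equation}
  \label{eq:airy}
  z\,\partial_\phi\Lambda_\pm = 3(\pm y\Lambda_\pm - \Lambda_\pm Y).
\end{equation}

Let $q \in U[\![z]\!]$ with $q(0) = ae_0 + be_1$ and $a \neq 0$.
The graph sum $\Omega[\Lambda,q]$ is invariant under $y \mapsto -y$.
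It is therefore a polynomial in $\phi^{\pm 1}$, $(a^2 - b^2\phi)^{-1}$ and
the coefficients of $q$.
By its \emph{polar coefficients} we mean the coefficients of the negative
powers of $\phi$ in its expansion at $\phi = 0$, for any $q$ and any
insertions with complex coefficients.

Pixton's ideal $\cP_{g,n}$ is spanned by the classes
$\xi_{\Gamma*}(\bigotimes_v \alpha_v)$ in which one $\alpha_v$ is a
$\psi$-monomial times a polar coefficient and the others are arbitrary.
Indeed, expanding around $q = e_0$ by \eqref{eq:transl} gives the spanning
set of \cite{Pi12,PPZ15}.
We use the known facts that $\cP \subseteq \cN$ \cite{PPZ15} and that
$\cP$ is a collection of ideals stable under the tautological maps
\cite{Pi12}.
The form of stability under $\xi^*$ asked for in
Definition~\ref{def:system} follows from the gluing axiom, since a
negative power of $\phi$ in a product needs a negative power in one of the
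factors.
By construction,
\begin{equation}
  \label{eq:nopole}
  \text{$\Omega[\Lambda,q]$ modulo $\cP$ is polynomial in $\phi$,
    $(a^2 - b^2\phi)^{-1}$ and $q$.}
\end{equation}

\subsection{Periodicity of Pixton's relations}

We need to know that there are enough theories.
We write $1_r$ for the identity matrix of size $r$.

\begin{lemma}
  \label{lem:span}
  \begin{enumerate}
  \item $\cS_{g,n}$ is spanned by the values of the theories
    $\Omega[L,\one]$ over $\CC$.
  \item $\cP_{g,n}$ is spanned by the polar coefficients of the theories
    \begin{equation}
      \label{eq:family}
      \Omega[(\Lambda \oplus 1_r)G, q]
    \end{equation}
    on $U \oplus \CC^r$.
    Here $r \ge 0$, the symplectic series $G$ has $G(0) = 1$, both $G$
    and $q$ have complex coefficients, and the components of $q(0)$ along
    $e_0$ and along the basis of $\CC^r$ are nonzero.
  \end{enumerate}
\end{lemma}
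\begin{proof}
  Let $V_0 = \CC^p$ and $L_0 = 1_p$ in case (1), and
  $V_0 = U \oplus \CC^p$ and $L_0 = \Lambda \oplus 1_p$ in case (2).
  Choose $q, v_1, \dotsc, v_n \in V_0[z]$, with $q(0)$ as in the
  statement, and a polynomial bivector $\Delta(z,z')$ which is symmetric
  under the simultaneous exchange of factors and variables.
  Let $Z$ be the graph sum with $\Omega[L_0,q]$ at the vertices,
  $v_i(\psi_i)$ at the markings and $\Delta(\psi',\psi'')$ at the edges.
  We first show that $Z$ is a limit of values of the given theories.

  Let $M$ exceed all degrees involved.
  The coefficients of $1 - (z+z')\Delta(z,z')$ define a symmetric form on
  $V_0^{\oplus(M+1)}$, which is $\eta$ on the first summand.
  Embed this space isometrically in a nondegenerate space $V$ which
  contains a non-isotropic vector $w$ orthogonal to it.
  Let $m_i\colon V \to V_0$ be the adjoint of the inclusion of the $i$th
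  summand, and $m(z) = \sum_{i=0}^M m_iz^i$.
  Then
  \begin{equation*}
    m(z)m(z')^* = 1 - (z+z')\Delta(z,z'), \qquad m(z)w = 0,
  \end{equation*}
  and there are constant vectors $q', v_i' \in V$ with $m(z)q' = q(z)$
  and $m(z)v_i' = v_i(z)$.
  Identify $V_0^\perp$ with $\CC^r$ by an orthonormal basis in which all
  coordinates of $w$ are nonzero.
  Apply \eqref{eq:kato} to the idempotent $m^\dagger m$ to get a series
  $G'$.
  Then $mG'^{-1}$ vanishes on $V_0^\perp$ and is symplectic on $V_0$, so
  $G = (mG'^{-1} \oplus 1_r)G'$ is symplectic, $G(0) = 1$, and the
  $V_0$-component of $G$ is $m$.
  By \eqref{eq:R},
  \begin{equation*}
    \Omega[(L_0 \oplus 1_r)G, q' + cw]
    = G^\star\Omega[L_0 \oplus 1_r, Gq' + cGw].
  \end{equation*}
  As $c \to \infty$, the vertex factors of the last $r$ colors tend to
  zero, and nothing else depends on $c$.
  So the value at $(v_1', \dotsc, v_n')$ tends to $Z$, in case (2)
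  coefficientwise in $\phi$.

  Now fix a stable graph $\Gamma$.
  Take one summand of $V_0$ for each vertex $v$, of rank one except that
  in case (2) one chosen vertex receives $U$.
  Rescale the component of $q$ in this summand by a variable $c_v$.
  Put $\Delta = \sum_e x_e\Delta_e$, where the $x_e$ are variables and
  $\Delta_e$ is the symmetrization of a product of monomials in the
  summands at the two ends of the edge $e$.
  Take for $v_i$ a monomial in the summand at the marking $i$.
  The coefficient of $\prod_e x_e \prod_v c_v^{-(2g(v)-2+n(v))}$ in $Z$ is
  a nonzero multiple of the term of $\Gamma$ with the chosen decorations,
  plus terms of graphs with more vertices.
  As $q$ varies, the factors at a vertex of rank one span all
  $\kappa$-polynomials.

  Descending induction on the number of vertices now proves (1).
  It also gives all generators of $\cP$ in (2), because the polar
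  coefficients of the additional terms are combinations of generators on
  graphs with more vertices.
  Conversely, the polar coefficients of \eqref{eq:family} lie in $\cP$ by
  \eqref{eq:R}.
\end{proof}

For any theory $\Theta$, define an endomorphism $\varrho$ by letting
$\eta(\varrho v, v')$ be the integral of $\Theta_{3,2}(v,v')$ over the
pencil of the introduction.
The gluing axiom gives
\begin{equation}
  \label{eq:T}
  \begin{gathered}
    \T\,\Theta_{g+3,n}(v_1, \dotsc, v_n)
    = \Theta_{g,n}(v_1, \dotsc, v_{n-1}, \varrho v_n), \\
    \varrho\chi_j = \langle \chi_j,\chi_j,\chi_j,\chi_j \rangle \chi_j.
  \end{gathered}
\end{equation}

\begin{proposition}
  \label{prop:periodic}
  The system $\cP$ is periodic.
\end{proposition}
\begin{proof}
  Let $\mu$ be a linear form on $\cS_{g,n}$ vanishing on
  $\T(\cP_{g+3,n})$, and let $\Theta$ be a theory \eqref{eq:family}.
  By \eqref{eq:T}, $\mu\Theta_{g,n}(v_1, \dotsc, \varrho v_n)$ has no pole
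  at $\phi = 0$.
  Neither has $\varrho$, since $\cP \subseteq \cN$.
  If $G = 1$, and $q$ is $e_0$ on $U$ and $1 + z$ in each other
  coordinate, then $\varrho$ is a nonzero constant on $U$ and is $-1$ on
  $\CC^r$.
  For fixed $r$, the pairs $(G,q)$ modulo a large power of $z$ form an
  irreducible variety.
  So $\varrho|_{\phi=0}$ is invertible for general $(G,q)$.
  It follows that the polar coefficients of $\mu\Theta_{g,n}$ vanish for
  general $(G,q)$, and hence for all $(G,q)$.
  By Lemma~\ref{lem:span}, $\mu$ vanishes on $\cP_{g,n}$.
\end{proof}

\section{Theories of rank two}
\label{sec:ranktwo}

Let $\cO$ be a $\CC$-algebra which is complete and separated with respect
to a non-zero-divisor $\sigma$.
An object defined over $\cO[\sigma^{-1}]$ is called \emph{regular} if its
coefficients lie in $\cO$.
We will adjoin $\sqrt\sigma$ and roots of finitely many units without
changing the notation.
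Such extensions are finite and free, with $1$ as part of a basis.
They preserve the assumptions on $\cO$ and do not change which of the
original elements are regular.

Let $W = \cO e \oplus \cO\chi$ be a Frobenius algebra with unit $e$ such
that $\chi^2 = \sigma\chi$ and $\eta(e,\chi) = 1$.
It has characters $\chi_\pm$ with $\chi_+(\chi) = \sigma$ and
$\chi_-(\chi) = 0$.

\begin{proposition}
  \label{prop:ranktwo}
  Let $\Omega = \Omega[L,e]$ be a theory on $W[\sigma^{-1}]$ with
  characters $\chi_\pm$.
  Suppose that all its integrals are regular and that
  $\rho = \langle \chi,\chi,\chi,\chi \rangle$ is a unit of $\cO$.
  Then, up to multiplying the rows by square roots of $1$,
  \begin{equation*}
    L = \Lambda G,
  \end{equation*}
  where $\Lambda$ is evaluated at some $y \in \sigma\cO^\times$ and
  $G(z)\colon W \to U \otimes \cO$ is regular and symplectic.
  The $e_0$-component of $G(0)e$ is a unit.
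\end{proposition}

The proof occupies the rest of the section.
The normal form in Section~\ref{sec:normal} is the classical reduction to
the Airy equation at a simple turning point \cite{Wa65}; compare
\cite{Ja18}.

\subsection{The discriminant}

Shift $\Omega$ to $t = s\chi$.
The shifted integrals lie in $\cO[\![s]\!]$, and the rows $\ell_\pm$
deform over $\cO[\sigma^{-1}][\![s]\!]$.
Write $\chi^2 = f_0(s)e + f_1(s)\chi$ in the shifted product, so that
$f_0(0) = 0$ and $f_1(0) = \sigma$.
Pairing with $\chi$ and differentiating gives
$\rho = f_0'(0) + \sigma f_1'(0)$.
The discriminant $D = f_1^2 + 4f_0$ of $M_\chi$ thus satisfies
\begin{equation*}
  D(0) = \sigma^2, \qquad D'(0) \equiv 4\rho \pmod\sigma.
\end{equation*}
By Hensel's lemma, $D$ has a root $s_0 \in \sigma^2\cO$.
With $x = s - s_0$ we have $\cO[\![s]\!] = \cO[\![x]\!]$ and
$D = x(\sum_i w_ix^i)^2$ with $w_0$ a unit.
Put
\begin{equation*}
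  \phi = x\Bigl(\sum_i \frac{w_i x^i}{4i+6}\Bigr)^{2/3}, \qquad
  y = \frac{\chi_+(\chi) - \chi_-(\chi)}{6\phi'}, \qquad
  M = \frac{M_\chi - f_1/2}{3\phi'},
\end{equation*}
where the characters are those of the shifted product.
Then $\cO[\![s]\!] = \cO[\![\phi]\!]$ and $36\phi\phi'^2 = D$.
Hence $y^2 = \phi$, $M^2 = \phi$ and $y|_{s=0} \in \sigma\cO^\times$.
Equation~\eqref{eq:QDE} becomes
\begin{equation}
  \label{eq:QDE2}
  z\,\partial_\phi\ell_\pm = 3(\pm y\ell_\pm - \ell_\pm M).
\end{equation}

\subsection{Normal form}
\label{sec:normal}

We construct a regular invertible $G(\phi,z)$ with
\begin{equation}
  \label{eq:gauge}
  z\,\partial_\phi G = 3(YG - GM).
\end{equation}
The isomorphism $\iota$ sending the basis $e, Me$ to $e_0, e_1$ satisfies
$\iota M = Y\iota$.
Put $C = (\partial_\phi\iota)\iota^{-1}$ and
$G = (\sum_i H_iz^i)\iota$.
Then \eqref{eq:gauge} says
\begin{equation*}
  [Y,H_0] = 0, \qquad 3[Y,H_{i+1}] = \partial_\phi H_i + H_iC.
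\end{equation*}
A direct computation with $2 \times 2$ matrices shows that, over any
ring, the kernel of $[Y,-]$ is spanned by $1$ and $Y$, and its image
consists of the $X$ with $\tr X = \tr YX = 0$.
So $H_i$ is determined by $H_{i-1}$ up to a summand $\alpha + \beta Y$.
The equation for $H_{i+1}$ can be solved exactly if
\begin{align*}
  2\partial_\phi\alpha + \alpha\tr C + \beta\tr YC &= h_1, \\
  2\phi\,\partial_\phi\beta + \beta + \alpha\tr YC + \phi\beta\tr C &= h_2,
\end{align*}
where $h_1, h_2 \in \cO[\![\phi]\!]$ are known, and vanish for $i = 0$.
Given the constant term of $\alpha$, these equations determine the Taylor
coefficients of $\beta$ and $\alpha$ in turn, dividing only by positive
integers.
For $i = 0$ we take constant term $1$, so that
$\det H_0 = \alpha^2 - \phi\beta^2$ is a unit.

By \eqref{eq:airy} and \eqref{eq:gauge}, the rows of $\Lambda G$ solve
\eqref{eq:QDE2}.
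Thus $c = L(\Lambda G)^{-1}$ satisfies
$z\partial_\phi c = 3[\diag(y,-y),c]$.
Since $y$ is invertible, induction on the power of $z$ shows that $c$ is
diagonal, and it is then independent of $s$.
We have obtained
\begin{equation}
  \label{eq:constants}
  \ell_\pm = c_\pm(z)\,\Lambda_\pm G, \qquad
  c_\pm \in \cO[\sigma^{-1}][\![z]\!].
\end{equation}
It remains to see that $c_+$ and $c_-$ are equal and regular.
This is where higher genus is needed.

\subsection{The integration constants}

\begin{lemma}
  \label{lem:const}
  Let $a_\pm \in \cO[\sigma^{-1}]$ and $k \ge -1$.
  If $a_+y^i + a_-(-y)^i \in \cO[\![s]\!]$ for $i = k$ and $i = k+1$,
  then $a_+ = a_- \in \cO$.
\end{lemma}
\begin{proof}
  The operator $\partial_\phi$ preserves $\cO[\![s]\!]$.
  For the even value of $i$, applying it $i/2$ times shows that
  $a_+ + a_- \in \cO$.
  For the odd value, apply it $m$ times and set $s = 0$.
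  This gives $(a_+ - a_-)\sigma^{i-2m} \in \cO$ for all $m$, so
  $a_+ = a_-$.
\end{proof}

Let $G_0 = G|_{z=0}$.
For $f = ae_0 + be_1$ write $f_\pm = a \pm by$.
Since $L(0)$ is an isometry, \eqref{eq:constants} gives
\begin{equation*}
  \eta(v,v') = \sum_\pm c_\pm(0)^2\,
  \frac{(G_0v \cdot G_0v')_\pm}{\pm 2y}
  \qquad (v, v' \in W[\![s]\!]).
\end{equation*}
The product $G_0v \cdot G_0v'$ can be $e_0$ or $e_1$.
So by Lemma~\ref{lem:const}, $c_+(0)^2 = c_-(0)^2 \in \cO$, and this
element is a unit because $\eta$ is perfect.
We absorb a square root of it into $G$.
After multiplying the rows by square roots of $1$, we have
$c_\pm(0) = 1$.

Suppose inductively that $c_\pm = 1 + a_\pm z^j + O(z^{j+1})$ with
$j \ge 1$, and put $g = j+2$.
For $v \in W[\![s]\!]$, compare the integrals of
\begin{equation*}
  \Omega^t_{g,1}(v) \qquad\text{and}\qquad
  \Omega[\Lambda,Ge]_{g,1}(G(\psi)v)
\end{equation*}
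against $\lambda_g\lambda_{g-1}\psi$.
The first lies in $\cO[\![s]\!]$ by assumption, and the second by
\eqref{eq:nopole}.
Only the degree $j$ part of the trivial graph contributes.
By \eqref{eq:constants}, the difference is therefore the nonzero number
\eqref{eq:faber} times
\begin{equation*}
  \sum_\pm a_\pm (\pm 2y)^{g-1}
  \bigl(G_0v \cdot (G_0e)^{1-2g}\bigr)_\pm.
\end{equation*}
Here $G_0e$ is an invertible element of $U \otimes \cO[\![s]\!]$.
Lemma~\ref{lem:const} gives $a_+ = a_- \in \cO$, and we absorb
$1 + a_+z^j$ into $G$.

In the limit, $L = \Lambda G$ with $G$ regular.
Then $G$ is symplectic because $L$ and $\Lambda$ are.
Setting $s = 0$ proves Proposition~\ref{prop:ranktwo}.
\qed

\section{The universal theory of a system of relations}
\label{sec:universal}

Fix a system $J$ and let $J^\perp_{g,n}$ be the space of linear forms on
$\cS_{g,n}$ vanishing on $J_{g,n}$.
As $J \subseteq \cN$, it contains integration against any tautological
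class.

\subsection{Universal tensors}

A \emph{pointed theory} is a theory $\Omega = \Omega[L,\one]$ over $\CC$,
of any rank, together with one of its characters $\chi$.
We put
\begin{equation*}
  \sigma = \eta(\chi,\chi), \qquad
  \rho = \langle \chi,\chi,\chi,\chi \rangle.
\end{equation*}
Consider rules which assign an element of $V^{\otimes n}$ to every
pointed theory.
Let $\cE(n)$ be the space of those rules which are given by universal
expressions in
\begin{equation*}
  \eta, \quad \one, \quad \chi, \quad
  \nu(\Omega_{g',n'}) \in V^{\otimes n'} \quad (\nu \in J^\perp_{g',n'}).
\end{equation*}
Two expressions are identified if they agree on all pointed theories.
The spaces $\cE(n)$ are closed under tensor products and contractions, and
are modules over the ring $\cE(0)$.
Since $\sigma$ is nonzero on every pointed theory, it acts injectively on
each of them.

\begin{lemma}
  \label{lem:recognize}
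  Let $g, n \ge 1$ and let $\mu$ be a linear form on $\cS_{g,n}$.
  If the tensor $\mu\Omega_{g,n}(-, \dotsc, -, \chi)$ lies in $\cE(n-1)$,
  then $\mu \in J^\perp_{g,n}$.
\end{lemma}
\begin{proof}
  Write $\mu\Omega_{g,n}(v_1, \dotsc, v_{n-1}, \chi)$ as a sum of products
  of connected contractions.
  Replace the theory by the direct sum of $k$ copies of itself, each $v_i$
  by $(v_i, \dotsc, v_i)$, and $\chi$ by $(\chi, 0, \dotsc, 0)$.
  The left-hand side and the connected factors containing $\chi$ do not
  change, while every other connected factor is multiplied by $k$.
  We obtain a polynomial identity in $k$.
  Setting $k = 0$, we may assume that every connected factor contains
  $\chi$.

  By the gluing and unit axioms and the stability of $J$ under
  pull-backs, such a factor is a value of some $\nu(\Omega)$ with
  $\nu \in J^\perp$ at copies of $\chi$ and some of the $v_i$, or else it
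  is one of $\chi(v_i)$, $\chi(\chi)$ and $\chi(\one) = 1$.
  Since $\chi$ is multiplicative, all copies of $\chi$ in a product can be
  merged into one by the quantum product.
  Using the gluing axiom again, we find
  \begin{equation*}
    \mu\Omega_{g,n}(v,\chi) = \sum_{g'} \nu_{g'}\Omega_{g',n}(v,\chi),
    \qquad \nu_{g'} \in J^\perp_{g',n},
  \end{equation*}
  where for $n \le 2$ the term $g' = 0$ is to be read as a multiple of $1$
  or $\chi(v_1)$.
  Replacing $\one$ by $c\one$ multiplies the term of genus $g'$ by
  $c^{1-2g'-n}$, so we may keep only $g' = g$.
  The characters of a theory form a basis of $V$.
  Hence $\mu = \nu_g$ by Lemma~\ref{lem:span}.
\end{proof}

\subsection{Splitting}
\label{sec:split}

Consider a pointed theory and a set $\Sigma$ of characters containing
$\chi$.
Let $e$ and $\Pi$ be as in Lemma~\ref{lem:univ}, and let $G$ be given by
\eqref{eq:kato}.
The coefficients of $G$ are universal expressions in $e$ and the
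integrals.
The matrix $LG^{-1}$ is block diagonal for
$V = eV \oplus (\one - e)V$.
So $\Omega[LG^{-1}, G\one]$ is a direct sum $\Theta \oplus \Theta'$, and
by \eqref{eq:R},
\begin{equation}
  \label{eq:split}
  \Theta \oplus \Theta' = (G^{-1})^\star\Omega, \qquad
  \Omega = G^\star(\Theta \oplus \Theta').
\end{equation}
We record three consequences.
\begin{enumerate}
\item[(a)] Modulo $J$, both $\Theta$ and $\Theta'$ are universal
  expressions in $e$ and the tensors of $\cE$.
  This follows from the first equation, as $J$ consists of ideals stable
  under $\xi_*$.
\item[(b)] The class $\Theta$ itself, with values in $\cS$, is a
  universal expression in the tensors of $\cE$ and in $\chi_j$ and
  $\sigma_j^{-1}$ for $j \in \Sigma$.
  Indeed, its graph sum can be written in terms of the $\sigma_j$, the
  rows $K_jG^{-1}$ and the series $K_j(\one)$, so
  Lemma~\ref{lem:univ} applies.
\item[(c)] If $\mu$ vanishes on $J^\far_{g,n}$, then the right-hand side
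  of
  \begin{equation}
    \label{eq:F}
    F_\mu := \mu\Omega_{g,n}(-, \dotsc, -, \chi)
    = \mu\bigl(G^\star(\Theta \oplus \Theta')\bigr)_{g,n}
    (-, \dotsc, -, \chi)
  \end{equation}
  depends on $\Theta'$ only modulo $J$.
  The reason is that $G(0)\chi = \chi$ lies in $eV$, so that a vertex with
  $\Theta'$ carries the last marking only together with a factor $\psi_n$.
\end{enumerate}
Taking $\Sigma = \{\chi\}$ and $e = \chi/\sigma$, we conclude that
\begin{equation}
  \label{eq:merom}
  F_\mu \in \cE(n-1)[\sigma^{-1}]
  \quad\text{whenever $\mu$ vanishes on $J^\far_{g,n}$.}
\end{equation}

\subsection{The second character}

To study the pole in \eqref{eq:merom}, let $\widehat\cE(n)$ be the
$\sigma$-adic completion of $\cE(n)[\rho^{-1}]$, and let
$\cO = \widehat\cE(0)$.
Tensor products and contractions extend to the completions, so we
continue to speak of vectors, endomorphisms and the quantum product.
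The modules $\widehat\cE(n)$ have no $\sigma$-torsion, and they have the
same quotients by powers of $\sigma$ as the $\cE(n)[\rho^{-1}]$.
Thus
\begin{equation}
  \label{eq:intersect}
  \parbox{0.82\textwidth}{an element of $\cE(n)[\sigma^{-1}]$ whose image
    in $\widehat\cE(n)[\sigma^{-1}]$ lies in $\widehat\cE(n)$ belongs to
    $\cE(n)$ after multiplication by a power of $\rho$.}
\end{equation}
As before, we call the elements of $\widehat\cE(n)$ regular.

\begin{lemma}
  \label{lem:block}
  There is an idempotent $e \in \widehat\cE(1)$ with $\chi(e) = 1$ such
  that multiplication by $e$ is the orthogonal projection onto
  $W = \cO e \oplus \cO\chi$.
\end{lemma}
\begin{proof}
  The first derivative of the associativity equation is
  \begin{equation*}
    \langle ab,c,d,x \rangle + \langle a,b,cd,x \rangle
    = \langle ac,b,d,x \rangle + \langle a,c,bd,x \rangle.
  \end{equation*}
  Define a vector $\delta$ by
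  $\delta(a) = \langle a,\chi,\chi,\chi \rangle$ and take
  $c = d = x = \chi$.
  We get
  \begin{equation*}
    \delta(ab) + \sigma\langle a,b,\chi,\chi \rangle
    = \chi(a)\delta(b) + \chi(b)\delta(a).
  \end{equation*}
  Modulo $\sigma$, this says $a\delta = \chi(a)\delta + \delta(a)\chi$.
  So $\chi$ and $\delta$ span an ideal modulo $\sigma$.
  Their Gram determinant is $-\rho^2$ modulo $\sigma$, hence a unit.
  The orthogonal projection onto this ideal commutes with all
  multiplication operators, as these are self-adjoint.
  It is therefore multiplication by an idempotent $\bar e$, the projection
  of $\one$.
  We have $\chi(\bar e) = 1$, so the coefficient of $\delta$ in $\bar e$
  is $\rho^{-1}$, and $\bar e$ and $\chi$ span the same ideal.

  By completeness, $\bar e$ lifts to an idempotent $e$.
  Then $\chi(e)$ is an idempotent congruent to $1$, so it is $1$.
  The Gram determinant $\sigma\eta(e,e) - 1$ of $e$ and $\chi$ is a unit,
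  and both vectors are fixed by multiplication by $e$.
  The difference between this multiplication and the projection onto $W$
  is thus an idempotent endomorphism.
  It vanishes modulo $\sigma$, so it is zero.
\end{proof}

Since $W = \cO[\chi]/(\chi^2 - \sigma\chi)$, there is a second
multiplicative form $\chi_-$, which sends $e$ to $1$ and vanishes on
$\chi$ and on the orthogonal complement of $W$.
Explicitly,
\begin{equation*}
  \chi_- = \frac{\chi - \sigma e}{1 - \sigma\eta(e,e)}, \qquad
  \sigma_- = \eta(\chi_-,\chi_-) = \frac{-\sigma}{1 - \sigma\eta(e,e)},
  \qquad e = \frac\chi\sigma + \frac{\chi_-}{\sigma_-}.
\end{equation*}
This character exists only in the completion.
The next lemma allows us to treat it like a character of an actual theory.

\begin{lemma}
  \label{lem:transfer}
  Let $\Phi(\chi')$ be a universal expression in the tensors of $\cE$ and
  one more vector $\chi'$.
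  If it vanishes for every pointed theory and every character
  $\chi' \neq \chi$ of that theory, then $\Phi(\chi_-) = 0$.
\end{lemma}
\begin{proof}
  The expression $(\sigma - \eta(\chi,\chi'))\Phi(\chi')$ vanishes for all
  characters $\chi'$.
  In each of its terms, merge the copies of $\chi'$ into one by the
  quantum product, inserting $\chi'(\one)$ if there is none.
  For any multiplicative $\chi'$ with $\chi'(\one) = 1$, the expression is
  then the contraction of $\chi'$ with a fixed tensor of $\cE$.
  This tensor is zero, since the characters of a theory form a basis.
  Contracting it with $\chi_-$ and using $\eta(\chi,\chi_-) = 0$ gives
  $\sigma\Phi(\chi_-) = 0$.
\end{proof}

The identities of Section~\ref{sec:split} for $\Sigma = \{\chi,\chi'\}$
are of this form once denominators are cleared.
Here the first equation of \eqref{eq:split} is read modulo $J$, and the
left-hand side of \eqref{eq:F} is given by \eqref{eq:merom}.
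The same is true of the identities which say that the two rows of
$\Theta$ are supported on $eV$ and satisfy the symplectic condition.
We may therefore substitute $\chi' = \chi_-$.
The outcome is a theory
\begin{equation*}
  \Theta = \Omega[L_W,q], \qquad q = e \cdot G\one, \qquad q(0) = e,
\end{equation*}
on $W[\sigma^{-1}]$ with characters $\chi$ and $\chi_-$, for which
\eqref{eq:F} holds.
(To write down $L_W$ we adjoin square roots as in
Section~\ref{sec:ranktwo}.)
Now $e$ is regular.
Hence $G$ and $q$ are regular, and by (a) so are $\Theta$ and $\Theta'$
modulo $J$.

\subsection{Relations}

\begin{proposition}
  \label{prop:theta}
  The theory $\Theta$ is regular modulo $\cP$.
  If $\cO \neq 0$, then $\cP \subseteq J$.
\end{proposition}
\begin{proof}
  By \eqref{eq:transl} and the stability of $J$ under $\pi_*$, the theory
  $\Omega[L_W,e]$ is regular modulo $J$.
  In particular, its integrals are regular.
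  It is obtained from $\Omega$ by \eqref{eq:split} and \eqref{eq:transl}.
  These operations change $\langle \chi,\chi,\chi,\chi \rangle$ by
  multiples of
  \begin{equation*}
    \eta(\chi^3, G_1\chi), \qquad \eta(\chi^2, G_1\chi^2), \qquad
    \eta(\chi^4, G_1\one),
  \end{equation*}
  where $G_1$ is the coefficient of $z$ in $G$.
  All three are divisible by $\sigma$, so the four-point integral remains
  a unit.
  Proposition~\ref{prop:ranktwo} gives $L_W = \Lambda H$ with $H$ regular
  and symplectic and with $y \in \sigma\cO^\times$.
  Thus
  \begin{equation*}
    \Theta = H^\star\Omega[\Lambda,Hq], \qquad
    (Hq)(0) = ae_0 + be_1, \quad a \in \cO^\times,
  \end{equation*}
  and the first claim follows from \eqref{eq:nopole}.

  Conversely, $\Omega[\Lambda,Hq] = (H^{-1})^\star\Theta$ is regular
  modulo $J$.
  Translate from $Hq$ to $ae_0$ by \eqref{eq:transl}.
  In degree $d$, all but at most $d$ of the $k$ additional markings
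  contribute through $(Hq)(0) - ae_0 = be_1$, each with a factor
  $\pm by/(a \pm by)$.
  So the series converges $\sigma$-adically, and its terms are regular
  modulo $J$.
  Therefore $\Omega[\Lambda,ae_0]$ is regular modulo $J$, and so is
  $\Omega[\Lambda,e_0]$, which differs from it by powers of $a$.

  The degree $d$ part of
  $\Omega[\Lambda,e_0]_{g,n}(e_{a_1}, \dotsc, e_{a_n})$ is a fixed element
  of $\cS_{g,n}$ times $y^{g-1+\sum a_i - 3d}$.
  If $\cO \neq 0$, then $y$ is not a unit, so this element lies in $J$
  whenever the exponent is negative.
  These elements generate $\cP$ under products and push-forwards.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nil}]
  Let $\mu$ be a linear form on $\cS_{g,n}$ vanishing on
  $\cP_{g,n} + J^\far_{g,n}$.
  Then the right-hand side of \eqref{eq:F} depends on $\Theta$ only modulo
  $\cP$ and on $\Theta'$ only modulo $J$.
  By Proposition~\ref{prop:theta}, it is regular.
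  By \eqref{eq:merom} and \eqref{eq:intersect}, $\rho^mF_\mu$ lies in
  $\cE(n-1)$ for all large $m$.
  On the other hand, \eqref{eq:T} gives
  \begin{equation*}
    \rho^mF_\mu = (\mu \circ \T^m)\,\Omega_{g+3m,n}(-, \dotsc, -, \chi).
  \end{equation*}
  By Lemma~\ref{lem:recognize}, $\mu$ vanishes on $\T^m(J_{g+3m,n})$.
  Since $\cS_{g,n}$ is finite-dimensional, one $m$ serves for all $\mu$.
  This proves the first assertion.

  If $J$ does not contain $\cP$, then $\cO = 0$ by
  Proposition~\ref{prop:theta}, and all $\widehat\cE(n)$ vanish.
  The hypothesis of \eqref{eq:intersect} is then automatic, so the same
  argument applies to every $\mu$ vanishing on $J^\far_{g,n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The zero system is periodic, and so is $\cP$ by
  Proposition~\ref{prop:periodic}.
  Let $J$ be any periodic system.
  Theorem~\ref{thm:nil} gives
  \begin{equation*}
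    J_{g,n} \subseteq \cP_{g,n} + J^\far_{g,n} \qquad (n \ge 1).
  \end{equation*}
  We show $J \subseteq \cP$ by induction on the degree $d$, for all
  $(g,n)$ at once.
  The degree $d$ part of $J^\far_{g,n}$ lies in $\cP$ by induction, which
  settles the case $n \ge 1$.
  The case $n = 0$ follows from
  $\pi_*(\psi_1\,\pi^*\alpha) = (2g-2)\alpha$.

  If $J \neq \cP$, then $J$ does not contain $\cP$.
  In that case Theorem~\ref{thm:nil} gives
  $J_{g,n} \subseteq J^\far_{g,n}$, and the same induction shows that
  $J = 0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CKPPPS26}
  S.~Canning, B.~Kong, R.~Pandharipande, D.~Petersen, A.~Pixton and
  J.~Schmitt,
  \emph{A new tautological relation on $\overline{\mathcal M}_{2,14}$ in
    cohomology}, arXiv:2611.17536.

\bibitem{Fa97}
  C.~Faber,
  \emph{A non-vanishing result for the tautological ring of
    $\mathcal M_g$}, arXiv:math/9711219.

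\bibitem{GKRW19}
  S.~Galatius, A.~Kupers and O.~Randal-Williams,
  \emph{$E_2$-cells and mapping class groups},
  Publ. Math. IH\'ES \textbf{130} (2019), 1--61.

\bibitem{GeJa26}
  D.~Genlik and F.~Janda,
  \emph{From $3$-spin to negative $r$-spin: limits of cohomological field
    theories and tautological relations}, arXiv:2609.36509.

\bibitem{Gi01}
  A.~Givental,
  \emph{Gromov--Witten invariants and quantization of quadratic
    Hamiltonians}, Mosc. Math. J. \textbf{1} (2001), 551--568.

\bibitem{GrPa03}
  T.~Graber and R.~Pandharipande,
  \emph{Constructions of nontautological classes on moduli spaces of
    curves}, Michigan Math. J. \textbf{51} (2003), 93--109.

\bibitem{Ja17}
  F.~Janda,
  \emph{Relations on $\Mbar_{g,n}$ via equivariant Gromov--Witten theory
    of $\mathbb P^1$}, Algebr. Geom. \textbf{4} (2017), 311--336.

\bibitem{Ja18}
  F.~Janda,
  \emph{Frobenius manifolds near the discriminant and relations in the
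    tautological ring}, Lett. Math. Phys. \textbf{108} (2018),
  1649--1675.

\bibitem{Ka66}
  T.~Kato, \emph{Perturbation theory for linear operators},
  Springer, 1966.

\bibitem{Op26}
  OpenAI,
  \emph{A high-arity counterexample to Pixton completeness in Chow},
  preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem{PaPi13}
  R.~Pandharipande and A.~Pixton,
  \emph{Relations in the tautological ring of the moduli space of curves},
  arXiv:1301.4561.

\bibitem{PPZ15}
  R.~Pandharipande, A.~Pixton and D.~Zvonkine,
  \emph{Relations on $\Mbar_{g,n}$ via $3$-spin structures},
  J. Amer. Math. Soc. \textbf{28} (2015), 279--309.

\bibitem{PeTo14}
  D.~Petersen and O.~Tommasi,
  \emph{The Gorenstein conjecture fails for the tautological ring of
    $\overline{\mathcal M}_{2,n}$}, Invent. Math. \textbf{196} (2014),
  139--161.

\bibitem{Pi12}
  A.~Pixton,
  \emph{Conjectural relations in the tautological ring of $\Mbar_{g,n}$},
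  arXiv:1207.1918.

\bibitem{Pi26}
  A.~Pixton,
  \emph{The tautological ring of $\mathcal M_{25}$ is not Gorenstein},
  arXiv:2609.15949.

\bibitem{Te12}
  C.~Teleman,
  \emph{The structure of 2D semi-simple field theories},
  Invent. Math. \textbf{188} (2012), 525--588.

\bibitem{Wa65}
  W.~Wasow,
  \emph{Asymptotic expansions for ordinary differential equations},
  Interscience, 1965.

\end{thebibliography}

\end{document}
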